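\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\hd}{\widehat d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scalar}[2]{\langle#1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dv}{div}

\begin{document}

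\title{On the continuity of optimal transport maps\\ in subRiemannian manifolds\thanks{2020 Mathematics Subject Classification. Primary 53C17; Secondary 49Q22. Key words and phrases. Optimal transport, Regularity, Cut locus, Carnot groups.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We study the regularity of optimal transport for the squared subRiemannian distance. On every complete subRiemannian manifold which is not Riemannian, we find two smooth positive densities, equal outside an arbitrarily small ball, which admit no continuous optimal map. No assumption is made on the step or on abnormal curves. In Carnot groups of step two, using the corner-like singularity of the distance at cut points, we show that even the optimal map from a convex body to one of its translates can be discontinuous. Finally, on every compact subRiemannian manifold, we prove that two smooth densities which are close enough in $C^k$ are joined by a unique optimal plan, and that this plan is induced by a smooth diffeomorphism.
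\end{abstract}

\section{Introduction and statement of the results}

Optimal transport for the squared subRiemannian distance has been studied since the work of Ambrosio and Rigot \cite{AR04} in the Heisenberg group. For large classes of structures, optimal maps are now known to exist and to be approximately differentiable almost everywhere (see \cite{AL09,FR10,BR19} and the monograph \cite{Rif14}). The next question is whether smooth data give continuous optimal maps. This is true in $\R^n$ for convex targets \cite{Caf92} and on the round sphere \cite{Loe11}. In the subRiemannian setting, to our knowledge, the question has remained open even for the Heisenberg group.

In this paper we show that the answer is negative for every structure which is not Riemannian, and that on compact manifolds it becomes positive when the two densities are close in a smooth topology.

To state the results, let $M$ be a connected manifold, and let $X_1,\dots,X_m$ be smooth vector fields satisfying H\"ormander's condition. Let $d$ be the associated distance, which we assume to be complete. Put $D_x=\Span\{X_1(x),\dots,X_m(x)\}$; its dimension may depend on $x$. All measures are probability measures with finite second moment, all optimal plans refer to the cost $d^2$, and $W_2$ is the corresponding Wasserstein distance. We say that a plan is \emph{continuous over} an open set $O$ if its restriction to $O\times M$ is concentrated on the graph of a continuous map $T:O\to M$. This definition makes sense also where the existence of optimal maps is not known.

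Our main result is the following.

\begin{theorem}\label{main}
Let $\bar x\in M$ satisfy $D_{\bar x}\neq T_{\bar x}M$, and let $O$ be an open neighborhood of $\bar x$. For every $\mu$ with smooth positive density there is $\nu$ with smooth positive density, equal to $\mu$ outside $O$, such that no optimal plan from $\mu$ to $\nu$ is continuous over $O$. The same conclusion holds for every pair $(\mu',\nu')$ which is $W_2$-close enough to $(\mu,\nu)$ and satisfies $O\subset\supp\mu'$.
\end{theorem}

\begin{remark}
We add three comments on this statement.
\begin{enumerate}[nosep]
\item Figalli, Rifford and Villani \cite{FRV11} say that a compact manifold has the \emph{transport continuity property} if optimal maps between densities bounded away from zero and infinity are always continuous. By Theorem~\ref{main}, a subRiemannian manifold with this property is Riemannian.
\item The theorem covers all nonabelian Carnot groups, all contact manifolds and all almost-Riemannian manifolds with a nonempty singular set.
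\item The closest earlier result is Loeper's theorem \cite{Loe09}: on a Riemannian manifold, a negative sectional curvature produces discontinuous optimal maps. From \cite{MTW05,Loe09} and \cite[Chapter~12]{Vil09} we borrow the idea of concentrating the target near two points and arguing by connectedness. Loeper's proof rests on a fourth order expansion of $d^2$ at the diagonal. Here $d^2$ is not smooth at the diagonal, and it need not even be locally Lipschitz in coordinates. Our proof takes no derivative of the distance.
\end{enumerate}
\end{remark}

If the distribution is nowhere of full rank, discontinuity is the typical behavior.

\begin{theorem}\label{generic}
Let $M$ be compact and let $D_x\ne T_xM$ for all $x$. There is a $W_2$-open and dense set of pairs $(\mu,\nu)$ such that, if $(\mu,\nu)$ belongs to it and $\supp\mu=M$, then no optimal plan from $\mu$ to $\nu$ is continuous over $M$.
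\end{theorem}

Other aspects of subRiemannian transport are better understood. Absolute continuity of the interpolating measures is proved in \cite{FJ08,FR10}, and Jacobian estimates in \cite{BR19}. Stability and multi-marginal problems are the subject of the recent papers \cite{HZ26} and \cite{Lin26}. The Riemannian curvature-dimension conditions fail on all structures which are not Riemannian \cite{Jui21,RS23}. The scheme of \cite{RS23}, where one blows up and then shows that horizontal flows have too much symmetry, is a model for our Lemma~\ref{pyth}.

Our next result builds on the work of Montanari and Morbidelli \cite{MM17} on the free group of step two with three generators. They solve the end-point equations at the points reached by a circle of minimizers. From the explicit profile of the sphere they then deduce that the distance has a corner-like singularity at those points. We carry out this kind of computation in the Heisenberg group, one order further. The corner turns out to act as a repulsive force: an optimal plan cannot move a point straight up by a large amount. On the other hand, Brouwer's theorem forces a continuous map to do so.

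To state the result, write $\Hh^n=\C^n\times\R$. Given a measure $\nu$, let $\nu_L$ be its image under the isometry $(z,t)\mapsto(z,t+L)$.

\begin{theorem}\label{translate}
Let $\Omega\subset\Hh^n$ be a bounded open set with convex projection on $\C^n$ and connected vertical sections (for instance, a convex set or a subRiemannian ball). Let $\mu,\nu$ be absolutely continuous, with $\supp\nu\subset\supp\mu=\overline\Omega$.
\begin{enumerate}[nosep,label=(\roman*)]
\item For all large $L$, the optimal plan from $\mu$ to $\nu_L$ is not continuous over $\Omega$.
\item Assume also that $\mu$ and $\nu$ are invariant under the rotations $(z,t)\mapsto(e^{i\sigma}z,t)$. Then, for all large $L$ and every $x\in\Omega$ on the $t$-axis, the support of the optimal plan contains $\{x\}\times\Gamma$ for some circle $\Gamma$ of positive radius.
\item Every Carnot group of step two contains a bounded open set $\Omega$, convex in exponential coordinates, and a central element $g$, such that no optimal plan between the uniform measures on $\Omega$ and $g\cdot\Omega$ is continuous over $\Omega$.
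\end{enumerate}
\end{theorem}

In $\R^n$ the optimal map from a measure to its translate is the translation. In $\Hh^n$, by~(ii), the optimal map from a ball centered at the origin to a distant vertical translate tears every point of the axis into a circle.

The proof of Theorem~\ref{main} also has a topological step, in which connectedness takes the place of Brouwer's theorem.

Our last result goes in the opposite direction.

\begin{theorem}\label{smooth}
Let $M$ be compact and let $\mu$ have a smooth positive density. There are $k\in\mathbb N$ and $\e>0$ with the following property. If $f$ is smooth, $\int f\,d\mu=1$ and $\norm{f-1}_{C^k}<\e$, then there is a unique optimal plan from $\mu$ to $f\mu$, and it is induced by a $C^\infty$ diffeomorphism of $M$.
\end{theorem}

For Riemannian manifolds, perturbative results of this type go back to Delano\"e \cite{Del04}. Khesin and Lee \cite{KL09} solved the linearized subRiemannian problem at the identity, which is governed by the sub-Laplacian. Theorem~\ref{smooth} needs no hypothesis on abnormal minimizers, so it includes structures where the existence of an optimal map was not known. By Theorem~\ref{main}, the $C^k$ norm cannot be replaced by the $L^1$ norm unless $M$ is Riemannian. We do not determine the best $k$. We also do not discuss partial regularity in the sense of \cite{DPF15}.

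The paper is organized as follows. Section~\ref{sec2} collects known facts. In Section~\ref{sec3} we prove the corner-like estimate and Theorem~\ref{translate}. Section~\ref{sec4} contains the proofs of Theorems~\ref{main} and~\ref{generic}. In Section~\ref{sec5} we use the Hamiltonian flow to prove Theorem~\ref{smooth}.

\section{Preliminaries}\label{sec2}

\subsection{The distance and its nilpotent approximation}

A curve is horizontal if $\dot x=\sum_jw_jX_j(x)$ for some control $w\in L^2((0,1),\R^m)$. The number $d(x,y)^2$ is the minimum of $\norm{w}_{L^2}^2$ over the horizontal curves from $x$ to $y$. It does not change if the $X_j$ are transformed by a constant orthogonal matrix. Every subRiemannian structure can be presented in this way \cite[Chapter~3]{ABB20}.

We need Bella\"iche's description of the tangent space, which holds at every point, regular or not (see \cite{Bel96} and \cite[Chapter~10]{ABB20}).

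\begin{theorem}\label{bell}
Let $\bar x\in M$, $N=\dim M$ and $r=\dim D_{\bar x}$. There are coordinates centered at $\bar x$, dilations $\delta_\e x=(\e^{a_1}x_1,\dots,\e^{a_N}x_N)$ with positive integer weights, and complete polynomial vector fields $Z_1,\dots,Z_m$ on $\R^N$ satisfying H\"ormander's condition, with the following properties.
\begin{enumerate}[nosep,label=(\alph*)]
\item $Z_jx_i=\delta_{ij}$ for $i\le r$ and all $j$. Moreover, $Z_j(0)=0$ for $j>r$.
\item The distance $\hd$ defined by the $Z_j$ has compact closed balls, and
\[
\e^{-1}d(\delta_\e x,\delta_\e y)\to\hd(x,y)\quad\text{as $\e\to0$,}
\]
uniformly on compact subsets of $\R^N\times\R^N$.
\end{enumerate}
\end{theorem}

To obtain the normalization (a), first rotate the frame so that $X_j(\bar x)=0$ for $j>r$. Then take privileged coordinates with $\partial_i=X_i(\bar x)$ at $\bar x$ for $i\le r$. By (a), each of the functions $x_1,\dots,x_r$ is $1$-Lipschitz for $\hd$.

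\subsection{Optimal plans}

We use the following standard facts \cite[Chapters~4 and~5]{Vil09}. The support of an optimal plan $\gamma$ is monotone, that is,
\begin{equation}\label{mono}
\Delta(x,y;x',y'):=d(x,y)^2+d(x',y')^2-d(x,y')^2-d(x',y)^2\le0
\end{equation}
for all $(x,y),(x',y')\in\supp\gamma$. Suppose that $\mu_j\to\mu$ and $\nu_j\to\nu$ in $W_2$, and that $\gamma_j$ is optimal from $\mu_j$ to $\nu_j$. Then a subsequence converges weakly to an optimal plan $\gamma$ from $\mu$ to $\nu$. Along this subsequence, each point of $\supp\gamma$ is a limit of points of $\supp\gamma_j$.

Let $\varphi,\psi$ be bounded Borel functions with
\begin{equation}\label{dual}
\varphi(x)+\psi(y)\le d(x,y)^2\quad\text{for all $x,y$.}
\end{equation}
If a plan is concentrated on the set where equality holds, then it is optimal. Moreover, every optimal plan with the same marginals is concentrated on that set. If $M$ is compact, every optimal plan arises in this way from a continuous pair $\varphi,\psi$.

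Finally, let $\gamma$ be continuous over $O$, and let $O$ lie in the support of its first marginal. Then $\supp\gamma\cap(O\times M)$ is exactly the graph of $T$.

\subsection{The Heisenberg group}

The group law of $\Hh^n$ is
\[
(z,t)\cdot(z',t')=\Bigl(z+z',\,t+t'+\frac12\omega(z,z')\Bigr),
\]
where $\omega$ is the standard symplectic form. We denote by $\scalar{\cdot}{\cdot}$ the real inner product of $\C^n$. As in \cite{MM17}, let
\[
S(\theta)=\frac{\sin\theta}{\theta},\qquad U(\theta)=\frac{\theta-\sin\theta\cos\theta}{4\theta^2}.
\]
The distance $d=d(z,t)$ of a point $(z,t)\neq0$ from the origin is determined by
\begin{equation}\label{profile}
\abs z=d\,S(\theta),\qquad\abs t=d^2\,U(\theta),\qquad\theta\in[0,\pi].
\end{equation}
Equivalently,
\begin{equation}\label{gaveau}
d(z,t)^2=\sup_{0<\theta<\pi}\bigl(\theta\cot\theta\,\abs z^2+4\theta\abs t\bigr)
\end{equation}
(see \cite{Gav77} and \cite[Chapter~13]{ABB20}). The value $\theta=\pi$ corresponds to the $t$-axis, which is the cut locus of the origin. In $\Hh^n$ the optimal plan between absolutely continuous measures with compact support is unique \cite{AR04}.

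\section{Corner-like estimates and vertical translations}\label{sec3}

\subsection{The distance near the cut locus}

\begin{lemma}\label{corner}
Let $K\subset\Hh^n$ be compact. As $L\to+\infty$, uniformly for $(z,t),(z',t')\in K$,
\begin{equation}\label{expansion}
\begin{aligned}
d\bigl((z,t),(z',t'+L)\bigr)^2={}&4\pi(L+t'-t)-4\sqrt{\pi L}\,\abs{z'-z}\\
&+\abs{z'-z}^2-2\pi\omega(z,z')+O(L^{-1/2}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\pi-\alpha$. As $\alpha\to0$, both $4\pi U(\theta)$ and $(1+S(\theta))^2$ are equal to $\pi^2/(\pi-\alpha)^2+O(\alpha^3)$. Hence $\sqrt{4\pi U}=1+S+O(S^3)$.

Let $\zeta$ be bounded and let $\tau=L+O(1)$. In \eqref{profile}, applied to $(\zeta,\tau)$, the distance $d$ is of order $\sqrt L$. Therefore $S(\theta)=O(L^{-1/2})$, and
\[
d(\zeta,\tau)=\sqrt{4\pi\tau}-\abs\zeta+O(L^{-1}).
\]
Square this identity and use $\sqrt\tau=\sqrt L+O(L^{-1/2})$. The choice $\zeta=z'-z$ and $\tau=L+t'-t-\frac12\omega(z,z')$ gives \eqref{expansion}.
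\end{proof}

The term $-4\sqrt{\pi L}\,\abs{z'-z}$ is the corner. The next lemma shows that, together with the second order terms, it is incompatible with \eqref{mono}.

\begin{lemma}\label{novertical}
Let $K\subset\Hh^n$ be compact and let $\rho>0$. For all large $L$ the following holds. Take four points $x=(z,t)$, $x_0=(z_0,t_0)$, $(z',t')$ and $(z_0',t_0')$ in $K$, and put $y=(z',t'+L)$ and $y_0=(z_0',t_0'+L)$. If
\begin{equation}\label{config}
\abs{z_0'-z_0}\le 1/L,\qquad\abs{z-z_0}\ge\rho,\qquad\abs{z'-z_0}\ge\rho,
\end{equation}
then $\Delta(x,y;x_0,y_0)\ge\rho^2$.
\end{lemma}

\begin{proof}
Replacing $z_0'$ by $z_0$ changes the right-hand side of \eqref{expansion} by $O(L^{-1/2})$. Let $a=z-z_0$ and $b=z'-z_0$. The terms containing the vertical coordinates cancel, and we get
\begin{equation}\label{defect}
\Delta(x,y;x_0,y_0)=4\sqrt{\pi L}\,\bigl(\abs a+\abs b-\abs{a-b}\bigr)-2\scalar ab-2\pi\omega(a,b)+O(L^{-1/2}).
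\end{equation}
Suppose that $\Delta<\rho^2$ along a sequence $L\to\infty$. We may assume that $a$ and $b$ converge. The first term of \eqref{defect} is nonnegative and bounded above, so the limits satisfy $\abs a+\abs b=\abs{a-b}$. Thus they point in opposite directions, which gives $\omega(a,b)=0$ and $\scalar ab=-\abs a\abs b$. Dropping the first term of \eqref{defect}, we find $\liminf\Delta\ge2\abs a\abs b\ge2\rho^2$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{translate}}

\begin{proof}[Proof of \textup{(i)}]
The projections of $\mu$ and $\nu$ on $\C^n$ have no atoms. Hence there is $\rho>0$ such that every ball of radius $\rho$ has mass less than $1/2$ for both of them. It follows that, for every $z_0$, the support of any plan from $\mu$ to $\nu_L$ contains a pair $(x,y)$ satisfying the last two conditions in \eqref{config}. Take $L$ large, as in Lemma~\ref{novertical} with $K=\overline\Omega$, and let $\gamma$ be the optimal plan. By \eqref{mono},
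\begin{equation}\label{claim}
\abs{z_0'-z_0}>1/L\quad\text{for all }\bigl((z_0,t_0),(z_0',t_0'+L)\bigr)\in\supp\gamma.
\end{equation}

Assume that $\gamma$ is continuous over $\Omega$, with map $T$. Let $\Omega^\flat$ be the projection of $\Omega$. The vertical sections of $\Omega$ are intervals, so a partition of unity gives a continuous function $h$ on $\Omega^\flat$ whose graph lies in $\Omega$. Let $F(z)$ be the horizontal component of $T(z,h(z))$. It belongs to the closure of $\Omega^\flat$.

Choose a compact convex set $C\subset\Omega^\flat$ such that every point of $\Omega^\flat$ is within distance $1/L$ of $C$. Let $P_C$ be the nearest point projection onto $C$. By Brouwer's theorem, $P_C\circ F$ has a fixed point $z_0\in C$. Then $\abs{F(z_0)-z_0}\le1/L$, which contradicts \eqref{claim}.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The rotations are isometries, so by uniqueness $\supp\gamma$ is invariant under them. Let $x\in\Omega$ lie on the axis. By compactness there is $y$ with $(x,y)\in\supp\gamma$. By \eqref{claim}, $y$ is not on the axis. We take as $\Gamma$ the orbit of $y$.
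\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
\emph{Step 1. The group $\G$ contains an isometric copy of $\Hh^1$.} Let $V_1,V_2$ be the two layers. Choose $\lambda\in V_2^*$ such that the maximum of $\beta(u,v):=\lambda([u,v])$ over orthonormal pairs is $1$. Let the maximum be attained at $e_1,e_2$, and put $E=\Span\{e_1,e_2\}$. Maximality gives $\beta(E,E^\perp)=0$. The subgroup $H=E\times\R[e_1,e_2]$ is a copy of $\Hh^1$, and clearly $d_\G\le d_H$ on $H$.

Consider a horizontal curve in $\G$ from the origin to $(z,t[e_1,e_2])\in H$. Split its projection on $V_1$ into the components $u\in E$ and $v\in E^\perp$. Then $t=t_1+t_2$, where
\[
t_1=\frac12\int_0^1\beta(u,\dot u),\qquad t_2=\frac12\int_0^1\beta(v,\dot v).
\]
The curve $v$ is closed, so Wirtinger's inequality gives $4\pi\abs{t_2}\le\norm{\dot v}_{L^2}^2$. By \eqref{gaveau},
\[
d_H(z,t)^2\le d_H(z,t_1)^2+4\pi\abs{t_2}\le\norm{\dot u}_{L^2}^2+\norm{\dot v}_{L^2}^2.
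\]
Thus $d_\G=d_H$ on $H$.

\step{Step 2.} Let $K$ be the closed unit disc of $E$, let $\rho=1/2$, and fix $L$ as in Lemma~\ref{novertical}. Put $g=L[e_1,e_2]$. Let $\Omega$ be the product of the open unit disc of $E$ with the open ball of radius $\eta$ in $E^\perp\times V_2$.

By Step~1 and uniform continuity, if $\eta$ is small, then $\Delta(x,y;x_0,y_0)>0$ for all $x,x_0\in\overline\Omega$ and $y,y_0\in g\cdot\overline\Omega$ whose components in $E$ satisfy \eqref{config}. A disc of radius $1/2$ carries at most a quarter of the area of $K$. Hence \eqref{claim} holds for the components in $E$. We conclude as in (i), applying Brouwer's theorem on a disc of $E\cap\Omega$.
\end{proof}

\section{Discontinuity in a general subRiemannian manifold}\label{sec4}

We first isolate a system of strict inequalities between distances which rules out continuity. In Subsection~\ref{ssnil} we find such a system in the nilpotent approximation. Since the inequalities are strict, they pass to $M$.

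\subsection{Obstructions}

\begin{definition}\label{defobs}
An \emph{obstruction} in a metric space consists of two points $y_+,y_-$, a compact set $K$, and two open sets $V,B$ with compact closures, such that:
\begin{enumerate}[nosep,label=(O\arabic*)]
\item $y_+\in B$ and $y_-\notin\overline B$;
\item $V$ is connected, and $g:=d(\cdot,y_+)^2-d(\cdot,y_-)^2$ is not constant on $V$;
\item for every $(x,y)\in\overline V\times\partial B$ there is $q\in K$ such that $\Delta(x,y;q,y_+)>0$ and $\Delta(x,y;q,y_-)>0$.
\end{enumerate}
\end{definition}

Condition (O3) says that the continuous function
\begin{equation}\label{maxmin}
(x,y)\mapsto\max_{q\in K}\ \min_\pm\ \Delta(x,y;q,y_\pm)
\end{equation}
is positive on the compact set $\overline V\times\partial B$. Therefore the conditions survive a change of the distance which is uniformly small on the compact sets involved. They also survive the multiplication of the distance by a constant.

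\begin{proposition}\label{criterion}
Fix an obstruction in $M$ and two measures $\mu,\nu_0$. Assume that every optimal plan $\gamma$ from $\mu$ to $\nu_0$ has the following two properties.
\begin{enumerate}[nosep,label=(\alph*)]
\item There are $x_+,x_-\in V$ such that $(x_+,y_+),(x_-,y_-)\in\supp\gamma$.
\item For each $q\in K$, at least one of the pairs $(q,y_+)$, $(q,y_-)$ lies in $\supp\gamma$.
\end{enumerate}
Then $(\mu,\nu_0)$ has a $W_2$-neighborhood such that, if $(\mu',\nu')$ belongs to it and $V\subset\supp\mu'$, no optimal plan from $\mu'$ to $\nu'$ is continuous over $V$.
\end{proposition}

\begin{proof}
Suppose not. Then there are optimal plans $\gamma_j$ and continuous maps $T_j:V\to M$ such that $\supp\gamma_j\cap(V\times M)$ is the graph of $T_j$. We may assume that $\gamma_j$ converges to an optimal plan $\gamma$ from $\mu$ to $\nu_0$.

By (a), the connected set $T_j(V)$ contains points which tend to $y_+$ and points which tend to $y_-$. By (O1), for large $j$ there is $x_j\in V$ with $T_j(x_j)\in\partial B$. Along a subsequence, $(x_j,T_j(x_j))\to(x,y)\in\overline V\times\partial B$.

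Let $q$ be the point given by (O3). By (b), one of the pairs $(q,y_\pm)$ is a limit of points of $\supp\gamma_j$. Passing to the limit in \eqref{mono}, we get $\Delta(x,y;q,y_\pm)\le0$ for that sign. This contradicts (O3).
\end{proof}

\subsection{Obstructions in the nilpotent approximation}\label{ssnil}

In this subsection we use the notation of Theorem~\ref{bell}, and we assume $r<N$. Let $i\le r$. The function $x_i$ is $1$-Lipschitz and $Z_ix_i=1$. Hence the integral curves of $Z_i$ minimize length for all times, and the hyperplane $\{x_i=p_i\}$ lies at distance $\abs R$ from $e^{RZ_i}p$. We show that the Pythagorean upper bound fails for some such line and hyperplane.

\begin{lemma}\label{pyth}
There are $i\le r$, $R\ne0$ and points $p,q\in\R^N$ with $p_i=q_i$ such that
\begin{equation}\label{strict}
\hd(q,e^{RZ_i}p)^2>R^2+\hd(q,p)^2.
\end{equation}
\end{lemma}

\begin{proof}
Assume that the opposite weak inequality always holds. Fix $i\le r$ and write $Z=Z_i$ and $Z_j^s=(e^{-sZ})_*Z_j$. Given $p\in\R^N$ and a covector $\xi$ at $p$ with $\scalar{\xi}{Z(p)}=0$, define
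\[
Q(s)=\sum_{j=1}^m\scalar{\xi}{Z_j^s(p)}^2.
\]

\step{Step 1. For every $R\ne0$ we have $Q(0)\le\int_0^1Q(sR)\,ds$.} Let $Y=\sum_{j\ne i}c_jZ_j$, where $c$ is a constant unit vector, and put $q=e^{\e Y}p$. Then $q_i=p_i$ and $\hd(q,p)\le\e$. By our assumption, there is a horizontal curve $x(s)$ from $q$ to $e^{RZ}p$ whose control satisfies $\norm w_{L^2}^2\le R^2+\e^2$. Looking at the coordinate $x_i$, we see that $\int_0^1w_i=R$. Hence $v:=w-Re_i$ satisfies
\[
\norm v_{L^2}^2=\norm w_{L^2}^2-R^2\le\e^2.
\]
The curve $y(s)=e^{-sRZ}x(s)$ goes from $q$ to $p$ and solves $\dot y=\sum_jv_j(s)Z_j^{sR}(y)$. In particular it stays within Euclidean distance $O(\e)$ of $p$. Integrating the equation, we obtain
\[
-\e Y(p)=\int_0^1\sum_jv_j(s)\,Z_j^{sR}(p)\,ds+O(\e^2).
\]
Apply $\xi$, use the Cauchy--Schwarz inequality and let $\e\to0$. This gives
\[
\scalar\xi{Y(p)}^2\le\int_0^1Q(sR)\,ds.
\]
Since $\xi$ annihilates $Z_i(p)$, the maximum of the left-hand side over $c$ is $Q(0)$.

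\step{Step 2. The flow of $Z$ preserves the distribution $\widehat D=\Span\{Z_1,\dots,Z_m\}$.} Letting $R\to0$ from both sides in Step~1, we get $Q'(0)=0$. Now transport $(p,\xi)$ by the flow of $Z$ for a time $s_0$. The new covector still annihilates $Z$, and its function $Q$ is $s\mapsto Q(s+s_0)$. Hence $Q'(s_0)=0$ for all $s_0$, and $Q$ is constant.

In particular, if $\xi$ annihilates $\widehat D_p$, then it annihilates all the vectors $Z_j^s(p)$. Thus $(e^{-sZ})_*\widehat D\subset\widehat D$ for all $s$. Changing the sign of $s$, we get equality.

\step{Step 3.} Define $\Phi(s_1,\dots,s_r)=e^{s_1Z_1}\cdots e^{s_rZ_r}(0)$. The first $r$ coordinates of $\Phi(s)$ are $s_1,\dots,s_r$, so the image of $\Phi$ is a closed submanifold $\Sigma$ of dimension $r$. By Step~2, the vectors $\partial\Phi/\partial s_i$ belong to $\widehat D$, and at each point of $\Sigma$ we have $\dim\widehat D=\dim\widehat D_0=r$. Therefore $\widehat D=T\Sigma$ along $\Sigma$. It follows that the $Z_j$, and all their brackets, are tangent to $\Sigma$. Since $r<N$, this contradicts H\"ormander's condition.
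\end{proof}

\begin{remark}
In $\Hh^1$ the violation is explicit. Take $p=0$ and $q=(i\e,0)$, and let the line be the real axis. Formula \eqref{profile} near $\theta=0$ gives $d(q,(R,0))^2=R^2+4\e^2+o(\e^2)$, while $d(q,p)^2=\e^2$.
\end{remark}

\begin{proposition}\label{exists}
If $D_{\bar x}\ne T_{\bar x}M$, then every neighborhood of $\bar x$ contains an obstruction for $(M,d)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{bell}(b) and the comment after Definition~\ref{defobs}, it suffices to find an obstruction in $(\R^N,\hd)$. Indeed, its image under $\delta_\e$ is then an obstruction in $M$ for all small $\e$.

Take $i,R,p,q$ as in Lemma~\ref{pyth}. Changing the signs of $Z_i$ and $x_i$ if necessary, we may assume $R>0$. Put $R_+=R$ and $y_+=e^{R_+Z_i}p$. Move $q$ slightly to a point $q^0$ with $q^0_i>p_i$ which still satisfies \eqref{strict}. For $R_-\ge R_+$, put $y_-=e^{-R_-Z_i}p$. Then $\hd(p,y_\pm)=R_\pm$ and $\hd(q^0,y_-)\ge R_-+q^0_i-p_i$. So, for $R_-$ large enough,
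\begin{equation}\label{both}
\hd(q^0,y_\pm)^2>R_\pm^2+\hd(q^0,p)^2\quad\text{for both signs.}
\end{equation}
Define
\[
B=\{y:\ y_i>p_i,\ \hd(p,y)<2R_-\},\qquad K=\partial B\cup\{q^0\}.
\]
Condition (O1) is clear.

We check the inequalities in (O3) for $x=p$ and $y\in\partial B$. If $y=p$, choose $q=q^0$. The inequalities are then exactly \eqref{both}. If $y\ne p$, choose $q=y$, so that
\[
\Delta(p,y;y,y_\pm)=\hd(p,y)^2+\hd(y,y_\pm)^2-R_\pm^2.
\]
Either $y_i=p_i$, and then $\hd(y,y_\pm)\ge R_\pm$, or $\hd(p,y)=2R_-$. In both cases the right-hand side is positive.

By continuity of \eqref{maxmin} and compactness of $\partial B$, condition (O3) holds when $V$ is a small Euclidean ball around $p$. Finally, for small $\abs s$ we have $g(e^{sZ_i}p)=(R_+-s)^2-(R_-+s)^2$. This is not constant, so (O2) holds.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{generic}}

We now insert a small obstruction into a given optimal plan. The right place is a maximum point of the potential, because a modification made there stays local.

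\begin{proposition}\label{insert}
Let $\mu$ have a smooth positive density, and let $\gamma$ be a plan from $\mu$ to $\nu$. Let $\varphi,\psi$ be bounded continuous functions satisfying \eqref{dual}, with equality on $\supp\gamma$. Assume that $\varphi$ attains its maximum at a point $\bar x$ with $D_{\bar x}\ne T_{\bar x}M$.

Then for every $\rho>0$ there are an obstruction contained in the ball $B_d(\bar x,2\rho)$ and a measure $\nu_0$ such that $(\mu,\nu_0)$ satisfies the hypotheses of Proposition~\ref{criterion}. The measure $\nu_0$ is the second marginal of a plan obtained from $\gamma$ by redirecting to $y_\pm$ some of the mass which starts in $B_d(\bar x,2\rho)$.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,\rho/4]$ such that $\varphi>\varphi(\bar x)-\rho^2/2$ on $B_d(\bar x,\eta)$. By Proposition~\ref{exists}, this ball contains an obstruction. By (O2) there are $x_\pm\in V$ and $s\in\R$ with $g(x_+)<s<g(x_-)$. Note that $\abs s\le4\eta^2$. Define
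\[
b_\pm=\rho^2-\varphi(\bar x)\pm\frac s2,\qquad\chi=\min_\pm\bigl(d(\cdot,y_\pm)^2-b_\pm\bigr),\qquad\mathcal C=\{\chi<\varphi\}.
\]
At $x_+$ the minimum is attained only by the sign $+$, and at $x_-$ only by the sign $-$.

We claim that
\[
B_d(\bar x,\eta)\subset\mathcal C\subset B_d(\bar x,2\rho).
\]
Indeed, on $B_d(\bar x,\eta)$ we have $\chi\le6\eta^2-\rho^2+\varphi(\bar x)\le\varphi(\bar x)-\rho^2/2<\varphi$. Conversely, if $x\in\mathcal C$, then $\chi(x)<\varphi(\bar x)$. Hence $d(x,y_\pm)^2<\rho^2+2\eta^2$ for some sign, and $d(x,\bar x)<2\rho$.

Let $\widetilde\varphi=\min\{\varphi,\chi\}$. Let $\widetilde\psi(y_\pm)=b_\pm$, and let $\widetilde\psi=\psi$ elsewhere. These functions are bounded and satisfy \eqref{dual}. Moreover,
\[
d(x_\pm,y_\pm)^2-b_\pm=\chi(x_\pm)<\varphi(x_\pm)\le d(x_\pm,y_\pm)^2-\psi(y_\pm),
\]
so $b_\pm>\psi(y_\pm)$. Thus $\widetilde\psi\ge\psi$ and $\widetilde\psi$ is upper semicontinuous. The set $\Gamma$ where the new pair gives equality in \eqref{dual} is therefore closed.

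If $x\in\mathcal C$, then $(x,y)\in\Gamma$ exactly when $y$ is one of the points $y_\pm$ and attains the minimum defining $\chi(x)$. If $x\notin\mathcal C$ and $(x,y)\in\supp\gamma$, then $(x,y)\in\Gamma$, because $\widetilde\varphi(x)=\varphi(x)$ and $\widetilde\psi\ge\psi$.

Keep $\gamma$ unchanged over $M\setminus\mathcal C$. Send each $x\in\mathcal C$ to $y_+$ if $g(x)\le s$, and to $y_-$ otherwise. The resulting plan is concentrated on $\Gamma$. Let $\nu_0$ be its second marginal. Then every optimal plan from $\mu$ to $\nu_0$ has its support in $\Gamma$. Since $V\cup K\subset\mathcal C$ and $\supp\mu=M$, properties (a) and (b) of Proposition~\ref{criterion} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{insert} with $\nu=\mu$, with the identity plan, and with $\varphi=\psi=0$. Choose $\rho$ such that the closed ball of center $\bar x$ and radius $2\rho$ lies in $O$. Then $\nu_0=\mu$ outside this ball. Hence $\nu_0$ is a $W_2$-limit of measures which have smooth positive densities and are equal to $\mu$ outside $O$. Choose such a measure $\nu$ so that $(\mu,\nu)$ lies in the interior of the neighborhood given by Proposition~\ref{criterion}. Since $V\subset O$, both assertions follow.
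\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
The pairs $(\mu,\nu)$ in which $\mu$ has a smooth positive density are dense. Given such a pair, take an optimal plan, continuous potentials $\varphi,\psi$, and a maximum point $\bar x$ of $\varphi$. The measure $\nu_0$ of Proposition~\ref{insert} satisfies
\[
W_2(\nu,\nu_0)^2\le(\operatorname{diam}M)^2\,\mu\bigl(B_d(\bar x,2\rho)\bigr),
\]
and this tends to $0$ with $\rho$. The union of the interiors of the neighborhoods given by Proposition~\ref{criterion} is therefore open and dense.
\end{proof}

\section{The Hamiltonian flow and smooth optimal maps}\label{sec5}

In this section $M$ is compact and $\mu$ has a smooth positive density. Divergences and the $L^2$ product refer to $\mu$, and $\norm{\cdot}_k$ is the norm of the Sobolev space $H^k(M)$. Let $C_0^\infty$ be the tame Fr\'echet space of smooth functions with zero mean.

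We use the Nash--Moser theorem in the following form \cite[Theorems~II.3.1.1 and~III.1.1.1]{Ham82}. Let $P$ be a smooth tame map from an open subset of $C_0^\infty$ to $C_0^\infty$. Assume that each $DP(\varphi)$ is invertible, and that $(\varphi,h)\mapsto DP(\varphi)^{-1}h$ is continuous and tame. Then $P$ is locally invertible.

\subsection{Small potentials and the linearized operator}

Let $H(\lambda)=\frac12\sum_j\scalar{\lambda}{X_j}^2$ be the subRiemannian Hamiltonian. For $\varphi\in C_0^\infty$, let $T_s(x)=T_s^\varphi(x)$ be the projection on $M$ of $e^{s\vec H}(d_x\varphi)$. If $\varphi=0$, then $T_s$ is the identity. We fix a small $\delta>0$ and assume from now on that $\norm\varphi_{C^4}<\delta$. Then the maps $T_s$, for $0\le s\le1$, are diffeomorphisms uniformly close to the identity in $C^3$.

The method of characteristics gives a smooth function $u_s(x)$ on $[0,1]\times M$ such that
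\begin{equation}\label{HJ}
\partial_su_s+\frac12\sum_j(X_ju_s)^2=0,\qquad u_0=\varphi,\qquad\partial_sT_s=\Bigl(\sum_j(X_ju_s)X_j\Bigr)\circ T_s.
\end{equation}
The next lemma is the classical calibration argument.

\begin{lemma}\label{calib}
The map $T_1$ induces the unique optimal plan from $\mu$ to $(T_1)_\#\mu$.
\end{lemma}

\begin{proof}
Along a horizontal curve $x(s)$ with control $w$, equation \eqref{HJ} gives
\[
\frac{d}{ds}u_s(x(s))=\frac12\abs w^2-\frac12\sum_j\bigl(w_j-X_ju_s(x(s))\bigr)^2.
\]
Hence $2u_1(y)-2\varphi(x)\le d(x,y)^2$, with equality if and only if $y=T_1(x)$. The claim follows from the remarks after \eqref{dual}.
\end{proof}

Define $P(\varphi)\in C_0^\infty$ by $(T_1^\varphi)_\#\mu=(1+P(\varphi))\mu$. The map $P$ is built from nonlinear differential operators and from composition and inversion of diffeomorphisms. Therefore it is smooth and tame \cite[Section~II.2]{Ham82}.

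For a smooth symmetric contravariant $2$-tensor $A$, write
\[
Q_A(v,w)=\int_MA(dv,dw)\,d\mu=\int_M(L_Av)\,w\,d\mu,\qquad L_Av=-\dv\bigl(A(dv,\cdot)\bigr).
\]

\begin{lemma}\label{linear}
Let $Y_j^s=(T_s^{-1})_*X_j$ and $A_\varphi=\int_0^1\sum_jY_j^s\otimes Y_j^s\,ds$. Then
\begin{equation}\label{DP}
\bigl(DP(\varphi)\psi\bigr)\mu=(T_1)_\#\bigl((L_{A_\varphi}\psi)\,\mu\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Denote by a prime the derivative with respect to $\varphi$ in the direction $\psi$. Differentiating the first equation of \eqref{HJ}, we see that $u_s'$ is constant along the curves $s\mapsto T_s(x)$. So $u_s'\circ T_s=\psi$. Differentiating the last equation, we see that the vector field $V_s=(DT_s)^{-1}T_s'$ satisfies $V_0=0$ and
\[
\partial_sV_s=(DT_s)^{-1}\Bigl(\sum_j(X_ju_s')X_j\Bigr)\circ T_s=\sum_j(Y_j^s\psi)\,Y_j^s.
\]
Thus $V_1=A_\varphi(d\psi,\cdot)$. For every smooth function $\chi$, the derivative of $\int\chi\circ T_1\,d\mu$ is
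\[
\int V_1(\chi\circ T_1)\,d\mu=Q_{A_\varphi}(\psi,\chi\circ T_1).
\]
This is \eqref{DP}.
\end{proof}

\subsection{Tame estimates}

The tensor $A_\varphi$ is a smooth function of the $2$-jet of $\varphi$. Hence $\norm{A_\varphi}_{C^2}\le C$, and $\norm{A_\varphi}_{C^k}\le C_k(1+\norm\varphi_{C^{k+2}})$ for all $k$. The commutator argument and the elliptic regularization in the next proof follow Kohn and Nirenberg \cite{KN65}. We keep track of the dependence on the coefficients.

\begin{proposition}\label{tame}
For every $h\in C_0^\infty$ the equation $L_{A_\varphi}\psi=h$ has a unique solution $\psi\in C_0^\infty$. For all integers $k\ge1$,
\begin{equation}\label{tameest}
\norm\psi_k\le C_k\bigl(\norm h_k+(1+\norm\varphi_{C^{k+4}})\norm h_0\bigr),
\end{equation}
where $C_k$ does not depend on $\varphi$.
\end{proposition}

\begin{proof}
Fix a smooth positive definite tensor $A_*$, and let $A=A_\varphi+\eta A_*$ with $0\le\eta\le1$. All constants below are independent of $\varphi$ and $\eta$.

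\step{Step 1. A uniform subelliptic estimate.} By H\"ormander's theorem \cite{Hor67}, there is $\sigma\in(0,1]$ such that $\norm v_\sigma^2\le C\bigl(\sum_j\norm{X_jv}_0^2+\norm v_0^2\bigr)$. Only constants are annihilated by all the $X_j$. So Rellich's theorem gives
\[
\min_{c\in\R}\norm{v-c}_\sigma^2\le C\sum_j\norm{X_jv}_0^2.
\]
Apply this to $v\circ T_s^{-1}$, and note that $X_j(v\circ T_s^{-1})=(Y_j^sv)\circ T_s^{-1}$. Composition with $T_s$ and with $T_s^{-1}$ is uniformly bounded on $L^2$ and on $H^\sigma$. Integrating in $s$, we obtain
\begin{equation}\label{subell}
\min_{c\in\R}\norm{v-c}_\sigma^2\le C\,Q_A(v,v).
\end{equation}
In particular, $\norm\psi_0\le C\norm{L_A\psi}_0$ for $\psi\in C_0^\infty$. This proves uniqueness.

\step{Step 2. Higher derivatives.} Let $Z$ be a smooth vector field, with Lie derivative $\mathcal L_Z$. Put $A^{(0)}=A$ and $A^{(i+1)}=\mathcal L_ZA^{(i)}+(\dv Z)A^{(i)}$. The divergence theorem gives
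\begin{equation}\label{leibniz}
Q_{A^{(i)}}(Zv,w)+Q_{A^{(i)}}(v,Zw)=-Q_{A^{(i+1)}}(v,w).
\end{equation}
Equivalently, $(Z+\dv Z)L_{A^{(i)}}=L_{A^{(i)}}Z+L_{A^{(i+1)}}$. By induction,
\[
(Z+\dv Z)^kL_A\psi=\sum_{i=0}^k\binom ki L_{A^{(i)}}Z^{k-i}\psi.
\]
Take the $L^2$ product of this identity with $Z^k\psi$. The term $i=0$ gives $Q_A(Z^k\psi,Z^k\psi)$.

For $i=1$, put $w=Z^{k-1}\psi$. By \eqref{leibniz} and symmetry,
\[
\abs{Q_{A^{(1)}}(w,Zw)}=\tfrac12\abs{Q_{A^{(2)}}(w,w)}\le C_k\norm\psi_k^2.
\]
For $2\le i\le k$, the usual interpolation inequalities give
\[
\begin{aligned}
\norm{L_{A^{(i)}}Z^{k-i}\psi}_0&\le C_k\bigl(\norm A_{C^i}\norm\psi_{k-i+2}+\norm A_{C^{i+1}}\norm\psi_{k-i+1}\bigr)\\
&\le C_k\bigl(\norm\psi_k+\norm A_{C^{k+2}}\norm\psi_0\bigr).
\end{aligned}
\]
Therefore
\begin{equation}\label{energy}
Q_A(Z^k\psi,Z^k\psi)\le C_k\bigl(\norm{L_A\psi}_k^2+\norm\psi_k^2+\norm A_{C^{k+2}}^2\norm\psi_0^2\bigr).
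\end{equation}

Now let $Z$ range over a finite family which spans every tangent space. The operator $\psi\mapsto(Z^k\psi)_Z$ has injective symbol, so
\[
\norm\psi_{k+\sigma}\le C_k\Bigl(\sum_Z\norm{Z^k\psi}_\sigma+\norm\psi_0\Bigr).
\]
By \eqref{subell}, it follows that $\norm\psi_{k+\sigma}^2$ is bounded by a multiple of the right-hand side of \eqref{energy}. We absorb the term $\norm\psi_k^2$ by interpolation between $L^2$ and $H^{k+\sigma}$. We then estimate $\norm\psi_0$ by Step~1. This proves \eqref{tameest} for all $\psi\in C_0^\infty$, with $h=L_A\psi$.

\step{Step 3. Existence.} For $\eta>0$ the operator $L_A$ is elliptic and symmetric, and its kernel consists of the constants. So $L_A\psi_\eta=h$ has a solution $\psi_\eta\in C_0^\infty$. By Step~2, the functions $\psi_\eta$ are bounded in every $H^k$. A subsequence converges smoothly, as $\eta\to0$, to the required solution.
\end{proof}

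\begin{proof}[Proof of Theorem~\ref{smooth}]
Write $L_\varphi=L_{A_\varphi}$. By Proposition~\ref{tame}, the family $(\varphi,h)\mapsto L_\varphi^{-1}h$ is tame. It is continuous by \eqref{tameest} and the identity
\[
L_\varphi^{-1}-L_{\widetilde\varphi}^{-1}=L_\varphi^{-1}(L_{\widetilde\varphi}-L_\varphi)L_{\widetilde\varphi}^{-1}.
\]
By Lemma~\ref{linear}, $DP(\varphi)^{-1}h=L_\varphi^{-1}\widetilde h$, where $\widetilde h\mu$ is the pull-back of $h\mu$ by $T_1$. So the inverses of $DP$ also form a continuous tame family.

By the Nash--Moser theorem, the image of $P$ contains a neighborhood of $P(0)=0$ in $C_0^\infty$. Every such neighborhood contains a set of the form $\{h:\norm h_{C^k}<\e\}$. If $f-1$ belongs to this set, then $f\mu=(T_1^\varphi)_\#\mu$ for some smooth $\varphi$ with $\norm\varphi_{C^4}<\delta$. Lemma~\ref{calib} concludes the proof.
\end{proof}

\begin{thebibliography}{MTW05}
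\footnotesize
\setlength{\itemsep}{0pt}

\bibitem[ABB20]{ABB20} A.~Agrachev, D.~Barilari and U.~Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, 2020.

\bibitem[AL09]{AL09} A.~Agrachev and P.~Lee, \emph{Optimal transportation under nonholonomic constraints}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6019--6047.

\bibitem[AR04]{AR04} L.~Ambrosio and S.~Rigot, \emph{Optimal mass transportation in the Heisenberg group}, J. Funct. Anal. \textbf{208} (2004), 261--301.

\bibitem[BR19]{BR19} D.~Barilari and L.~Rizzi, \emph{Sub-Riemannian interpolation inequalities}, Invent. Math. \textbf{215} (2019), 977--1038.

\bibitem[Bel96]{Bel96} A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in: Sub-Riemannian geometry, Progr. Math. \textbf{144}, Birkh\"auser, 1996, 1--78.

\bibitem[Caf92]{Caf92} L.~A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

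\bibitem[Del04]{Del04} Ph.~Delano\"e, \emph{Gradient rearrangement for diffeomorphisms of a compact manifold}, Differential Geom. Appl. \textbf{20} (2004), 145--165.

\bibitem[DPF15]{DPF15} G.~De~Philippis and A.~Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 81--112.

\bibitem[FJ08]{FJ08} A.~Figalli and N.~Juillet, \emph{Absolute continuity of Wasserstein geodesics in the Heisenberg group}, J. Funct. Anal. \textbf{255} (2008), 133--141.

\bibitem[FR10]{FR10} A.~Figalli and L.~Rifford, \emph{Mass transportation on sub-Riemannian manifolds}, Geom. Funct. Anal. \textbf{20} (2010), 124--159.

\bibitem[FRV11]{FRV11} A.~Figalli, L.~Rifford and C.~Villani, \emph{Necessary and sufficient conditions for continuity of optimal transport maps on Riemannian manifolds}, Tohoku Math. J. \textbf{63} (2011), 855--876.

\bibitem[Gav77]{Gav77} B.~Gaveau, \emph{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. \textbf{139} (1977), 95--153.

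\bibitem[Ham82]{Ham82} R.~S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. \textbf{7} (1982), 65--222.

\bibitem[HZ26]{HZ26} B.-X. Han and Z.-N. Zhu, \emph{Stability of optimal transport on sub-Riemannian manifolds}, arXiv:2610.09688.

\bibitem[H\"or67]{Hor67} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem[Jui21]{Jui21} N.~Juillet, \emph{Sub-Riemannian structures do not satisfy Riemannian Brunn--Minkowski inequalities}, Rev. Mat. Iberoam. \textbf{37} (2021), 177--188.

\bibitem[KL09]{KL09} B.~Khesin and P.~Lee, \emph{A nonholonomic Moser theorem and optimal transport}, J. Symplectic Geom. \textbf{7} (2009), 381--414.

\bibitem[KN65]{KN65} J.~J. Kohn and L.~Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

\bibitem[Lin26]{Lin26} H.~Lin, \emph{Multi-marginal optimal transport on sub-Riemannian manifolds}, arXiv:2610.33721.

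\bibitem[Loe09]{Loe09} G.~Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem[Loe11]{Loe11} G.~Loeper, \emph{Regularity of optimal maps on the sphere: the quadratic cost and the reflector antenna}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 269--289.

\bibitem[MTW05]{MTW05} X.-N. Ma, N.~S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

\bibitem[MM17]{MM17} A.~Montanari and D.~Morbidelli, \emph{On the subRiemannian cut locus in a model of free two-step Carnot group}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No.~36.

\bibitem[Rif14]{Rif14} L.~Rifford, \emph{Sub-Riemannian geometry and optimal transport}, SpringerBriefs in Mathematics, Springer, 2014.

\bibitem[RS23]{RS23} L.~Rizzi and G.~Stefani, \emph{Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries}, J. Funct. Anal. \textbf{285} (2023), Paper No.~110099.

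\bibitem[Vil09]{Vil09} C.~Villani, \emph{Optimal transport. Old and new}, Grundlehren Math. Wiss. \textbf{338}, Springer, 2009.

\end{thebibliography}

\end{document}
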